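\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\title{Return words and dimension groups of tree sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tree set is a set of words in which the two-sided extensions of every word
form a tree. The corresponding shifts are called dendric. We show that, in a
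uniformly recurrent tree set, the first return words to a word can be recovered
from their lengths and their overlaps. Our main result is deduced from this
fact: for $3\le k<d$, almost no simple dimension group $\Z^d$ with $k$ extremal
traces is the dimension group of a minimal dendric shift. This gives a negative
answer to a question of Berth\'e, Cecchi Bernales, Durand, Leroy, Perrin and
Petite. We also show that the tree sets on $d$ letters contain altogether
$O(n^{3d-3})$ words of length $n$, and we derive a restriction on the measurable
eigenvalues of dendric shifts and of interval exchanges.
\end{abstract}

\paragraph{AMS classification} 37B10 Symbolic dynamics,
68R15 Combinatorics on words.

\tableofcontents

\section{Introduction}

We are concerned here with the size of the family of tree sets and with the
constraints that it puts on their dynamics. These sets, introduced
in~\cite{ACT}, include the sets of factors of Sturmian and Arnoux--Rauzy words,
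and those of the codings of regular interval exchanges~\cite{FIB}. A tree set on
$d$ letters has $(d-1)n+1$ words of length $n$. The associated shift is said to
be dendric.

Minimal Cantor systems are classified up to strong orbit equivalence by their
dimension groups~\cite{GPS}. For a minimal dendric shift on $d$ letters, this
group was computed in~\cite{DG}: it is $\Z^d$, ordered by the letter frequencies
of the invariant measures. Two restrictions on it are known. It has at most
$d/2$ extremal traces, by a theorem of Damron and Fickenscher~\cite{DF}.
It is also unimodular, that is, a direct limit of copies of $\Z^d$ under
nonnegative matrices of determinant $\pm1$. Riedel proved that unimodularity
holds when the trace is unique and may fail in general~\cite{Riedel1,Riedel2}.
The authors of~\cite{DG} ask which strong orbit equivalence classes contain a
minimal dendric shift, and in particular whether the dimension groups of rank
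$d$ with at most $d/2$ extremal traces are those of minimal dendric shifts.

We answer the latter question in the negative. As soon as $k\ge3$, almost no
$k$-tuple of probability vectors consists of frequency vectors of one minimal
dendric shift (Theorem~\ref{thFrequency}, called the Frequency Theorem).
Our main result is the following consequence (Theorem~\ref{thMain}, called the
Dimension Group Theorem). For $3\le k<d$ and for almost every ordering of $\Z^d$
by $k$ traces, every minimal shift with this dimension group has a complexity
$p(n)$ such that $p(n)-(d-1)n$ tends to infinity. Almost all these groups are
nevertheless unimodular, so that the obstruction differs from both of the known
ones. For interval exchanges, there is a classical obstruction: the invariant
measures span an isotropic space for an integral alternating
form~\cite{Katok,Veech78}. A general tree set does not come with such a form, and
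we use a counting argument instead. Constructions of shifts of low complexity
inside a given class can be found in~\cite{CD}.

The count concerns return words. We prove that the first return words to a word
are determined, up to the names of the letters, by their lengths and by the
lengths of their common prefixes and suffixes (Theorem~\ref{thOverlap}, called
the Overlap Theorem). Identifying positions along overlaps is a classical device
(see~\cite{TZ} for the case of periods). The point here is that, in a tree set,
it leaves exactly one class for each letter. On the other hand, by the Return
Theorem of~\cite{ACT}, the first return words confine the frequency vectors to a
simplex whose volume is known. The cubes of these volumes turn out to have a
finite sum.

We also count the tree sets themselves. It is known that the number of words of
length $n$ has order $n^3$ for Sturmian words~\cite{Mignosi}, and $n^4$ for
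codings of exchanges of three intervals~\cite{AFMP}. The model for such counts
is the theorem of Birman and Series on simple geodesics~\cite{BS}. We obtain the
bound $O(n^{3d-3})$ for all tree sets on $d$ letters together
(Theorem~\ref{thCount}). It follows that, for $m\ge 3d-2$, almost no translation
of the torus $\T^m$ is a measurable factor of a dendric shift on $d$ letters or
of a minimal exchange of $d$ intervals (Corollary~\ref{corTorus}). The bounds
of~\cite{BDM} on the number of independent eigenvalues concern continuous
eigenfunctions, whereas ours are only assumed to be measurable.

We do not obtain a description of all the dimension groups of dendric shifts.
In particular, we do not decide what happens for almost every group with two
extremal traces.

The plan is the following.

Section~\ref{secPrelim} contains the definitions and the statements of the
known results that we need.

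In Section~\ref{secCount}, we show that a Rauzy graph of a tree set determines
its own labels (Proposition~\ref{propRauzy}). We deduce the bound on the number
of tree sets and the result on eigenvalues.

In Section~\ref{secReturn}, we prove the Overlap Theorem and we count the sets
of first return words with given lengths (Corollary~\ref{corReturnCount}).

Section~\ref{secMain} contains the Frequency Theorem, the Dimension Group
Theorem and their proofs. It does not depend on Section~\ref{secCount}.

\section{Preliminaries}\label{secPrelim}

We begin with the vocabulary of words and shifts. We continue with tree sets
and their return words, and we end with dimension groups. Throughout the paper,
$A$ is an alphabet with $d\ge2$ letters.

\subsection{Sets of words and shifts}

A set $S\subset A^*$ is \emph{biextendable} if it contains the factors of its
elements and if each $w\in S$ has an extension $awb\in S$ with $a,b\in A$.
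It is \emph{uniformly recurrent} if, moreover, each of its words occurs in all
its sufficiently long words. Its \emph{complexity} is $p(n)=\Card(S\cap A^n)$.

Let $T$ be the shift map of $A^\Z$. A \emph{shift} is a nonempty closed set
$X\subset A^\Z$ with $TX=X$. Its set of factors $S$ is biextendable, and is
uniformly recurrent exactly when $X$ is minimal. We let $[w]$ be the set of
$x\in X$ such that $x_0x_1\cdots$ begins with $w$. Invariant measures are
always probability measures.

Let $\Delta\subset\R^A$ be the simplex of probability vectors. The
\emph{frequency vector} of an invariant measure $\mu$ is
$(\mu[a])_{a\in A}\in\Delta$. These vectors form a compact convex set $Q(X)$.
For a word $u$, the vector $\vec u\in\Z^A$ counts the occurrences of each letter
in $u$.

For a nonempty word $z$, let $\pi(z)$ be $z$ deprived of its last letter and let
$\sigma(z)$ be $z$ deprived of its first letter. The \emph{Rauzy graph} $G_n(S)$
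has $S\cap A^n$ as set of vertices and $S\cap A^{n+1}$ as set of edges, the edge
$z$ going from $\pi(z)$ to $\sigma(z)$.

\subsection{Tree sets}

Let $S$ be biextendable and let $w\in S$. The \emph{extension graph} $E(w)$ is
the bipartite graph with left vertices the letters $a$ such that $aw\in S$, with
right vertices the letters $b$ such that $wb\in S$, and with an edge $(a,b)$
when $awb\in S$. The set $S$ is a \emph{tree set} if all these graphs are trees,
and a shift is \emph{dendric} if its factors form a tree set. When we speak of a
tree set or of a dendric shift \emph{on} $A$, we mean that every letter of $A$
occurs. In this case \cite[Proposition 3.3]{ACT},
\begin{equation}\label{eqComplexity}
p(n)=(d-1)n+1.
\end{equation}

A \emph{left frame} of $w$ is a finite set $U$ of nonempty words, none of which
is a proper suffix of another, such that $Uw\subset S$ and such that every
sufficiently long word $\ell$ with $\ell w\in S$ has a suffix in $U$.
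Right frames are defined in the symmetric way. Given a left frame $U$ and a right
frame $V$, the graph $E_{U,V}(w)$ has the disjoint union of $U$ and $V$ as set of
vertices, and an edge $(\ell,r)$ when $\ell wr\in S$.

The next lemma is a variant of \cite[Proposition 3.9]{ACT} (see
also~\cite{DolcePerrin}). We adapt its proof, since we need a threshold on the
length of $w$.

\begin{lemma}\label{lemFrame}
Let $S$ be biextendable and let $n\ge0$. Assume that $E(w)$ is a tree for all
$w\in S$ with $|w|\ge n$. Then $E_{U,V}(w)$ is a tree for every such $w$, every
left frame $U$ and every right frame $V$ of $w$.
\end{lemma}

\begin{proof}
We argue by induction on the total length of $U$ and $V$, for all $w$ at once.
If $U,V\subset A$, the graph is $E(w)$. Otherwise, by symmetry, we may suppose
that a longest word of $U$ has the form $a\ell$ with $a\in A$ and $\ell$
nonempty. Let $B=\{b\in A\mid b\ell w\in S\}$. No suffix of $\ell$ is in $U$, and
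thus $B\ell\subset U$. Set
\[
U'=(U\setminus B\ell)\cup\{\ell\},\qquad V'=\{r\in V\mid \ell wr\in S\}.
\]
Then $U'$ is a left frame of $w$, while $B$ and $V'$ are frames of $\ell w$.
The graphs $E_{U',V}(w)$ and $E_{B,V'}(\ell w)$ are trees by induction.
Deleting the vertex $\ell$ from the first one leaves a forest in which each
component contains exactly one element of $V'$. The graph $E_{U,V}(w)$ is
obtained by gluing the second tree to this forest along $V'$. Hence it is a tree.
\end{proof}

\subsection{Return words}

Let $S$ be uniformly recurrent and let $w\in S$ be nonempty. A \emph{complete
return word} to $w$ is a word $c\in S$ having exactly two occurrences of $w$, one
as a prefix and one as a suffix. There are finitely many of them, and none is a
proper prefix or a proper suffix of another. Writing $c=wr=r'w$, we call $r$ a
\emph{first return word} and $r'$ a \emph{first left return word}. They form the
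sets $\RR(w)$ and $\RR'(w)$.

We shall use the Return Theorem \cite[Theorem 4.5]{ACT}.

\begin{theorem}\label{thReturn}
If $S$ is a uniformly recurrent tree set on $A$, then each set $\RR(w)$ is a
basis of the free group on $A$.
\end{theorem}

In particular $\RR(w)$ has $d$ elements $r_1,\ldots,r_d$, and
$\det(\vec r_1,\ldots,\vec r_d)=\pm1$.

\subsection{Dimension groups}\label{secDG}

The \emph{dimension group} $K^0(X)$ of an infinite minimal shift $X$ is the
quotient of $C(X,\Z)$ by the functions $f\circ T-f$. Its positive cone is the
image of the nonnegative functions, and its unit is the class of $1$. It is a
simple dimension group. Its \emph{traces}, that is, its positive homomorphisms
to $\R$ sending the unit to $1$, correspond to the invariant measures, and the
extremal ones correspond to the ergodic measures. We need two more standard
facts (see~\cite{DP} for all of this).
\begin{enumerate}
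\item[(K1)] Let $H_n$ be the group of integer functions on the edges of
$G_n(S)$, modulo the functions $g\circ\sigma-g\circ\pi$ where $g$ is an integer
function on the vertices. It is free abelian of rank $p(n+1)-p(n)+1$. The group
$K^0(X)$ is the direct limit of the $H_n$ under the maps $f\mapsto f\circ\pi$.
\item[(K2)] The system induced by $X$ on a nonempty clopen set has the same
dimension group as $X$, up to an isomorphism of ordered groups which need not
preserve the unit.
\end{enumerate}

For a nonempty compact convex set $Q\subset\Delta$, let $G(Q)$ be the group
$\Z^d$ with unit $\one=(1,\ldots,1)$ and positive cone
\[
G(Q)^+=\{z\in\Z^d\mid \langle z,v\rangle>0\text{ for all }v\in Q\}\cup\{0\}.
\]
The real vectors which are positive on $Q$ form a nonempty open cone, in which
the rational vectors are dense. Hence, by the duality of convex cones,
\begin{equation}\label{eqDual}
\langle z,y\rangle\ge0\text{ for all }z\in G(Q)^+
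\quad\Longleftrightarrow\quad y\in\R_+Q.
\end{equation}
Thus the traces of $G(Q)$ are the points of $Q$.

Let $(\tau_n)_{n\ge1}$ be a sequence of endomorphisms of $A^*$. The associated
\emph{$\mathcal S$-adic shift} consists of the points whose factors all occur in
words $\tau_1\cdots\tau_n(a)$. It is \emph{primitive, unimodular and proper} if
the sequence can be chosen so that the incidence matrices are positive and have
determinant $\pm1$, and so that, for each $n$, the words $\tau_n(a)$ have a common
first letter and a common last letter. Such a shift is minimal and infinite.
The following is \cite[Theorem 4.5]{DG}, combined with \cite[Section 3.2]{DG} for
the dendric case.

\begin{theorem}\label{thDG}
Let $X$ be a primitive unimodular proper $\mathcal S$-adic shift on $A$, or a
minimal dendric shift on $A$. Then $K^0(X)$ is isomorphic to $G(Q(X))$ as an
ordered group with unit.
\end{theorem}

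\section{The number of tree sets}\label{secCount}

We first show that the words of length $n$ of a tree set can be chosen in
polynomially many ways (Theorem~\ref{thCount}). We then apply this to
eigenvalues (Theorem~\ref{thEigen}).

\subsection{Rauzy graphs without labels}

Let $t_d(n)$ be the number of distinct sets $S\cap A^n$, where $S$ ranges over
the tree sets on $A$. Let $W$ be the union of all tree sets contained in $A^*$.

\begin{theorem}\label{thCount}
There are constants $c,C>0$, depending only on $d$, such that for $n\ge1$,
\[
c\,n^{2d-2}\le t_d(n)\le C\,n^{3d-4}
\quad\text{and}\quad \Card(W\cap A^n)\le C\,n^{3d-3}.
\]
\end{theorem}

The two exponents for $t_d(n)$ agree when $d=2$. We do not know the exact order
for $d\ge3$.

The proof rests on the next statement. By \cite[Proposition 4.2]{ACT}, the graph
$G_{n-1}(S)$ is the quotient of $G_n(S)$ by an equivalence read in the extension
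graphs. We observe that one can perform this operation without knowing the
labels.

\begin{proposition}\label{propRauzy}
Let $S,S'$ be tree sets on $A$. If $G_n(S)$ and $G_n(S')$ are isomorphic as
directed graphs, then a permutation of $A$ maps $S\cap A^{n+1}$ onto
$S'\cap A^{n+1}$.
\end{proposition}

\begin{proof}
An isomorphism is a pair of bijections $\varphi_n,\varphi_{n+1}$, between the
words of length $n$ and between those of length $n+1$, which commute with $\pi$
and $\sigma$. Suppose that $n\ge1$. Take a left and a right copy of $S\cap A^n$
and, for each $z\in S\cap A^{n+1}$, join $\pi(z)$ on the left to $\sigma(z)$ on
the right. The resulting graph depends only on the directed graph $G_n(S)$.
It is the disjoint union of the graphs $E(u)$ for $u\in S\cap A^{n-1}$. A left
vertex $y$ belongs to $E(\sigma(y))$ and a right vertex $y$ belongs to
$E(\pi(y))$.

Since the graphs $E(u)$ are connected, they are the components of this graph.
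We therefore obtain a bijection
$\varphi_{n-1}:S\cap A^{n-1}\to S'\cap A^{n-1}$ such that
$\varphi_{n-1}\sigma=\sigma\varphi_n$ and $\varphi_{n-1}\pi=\pi\varphi_n$.
Repeating the argument, we reach a permutation $\varphi_1$ of $A$. Each letter of
a word is extracted by a composition of the maps $\pi$ and $\sigma$. Thus
$\varphi_{n+1}$ applies $\varphi_1$ letter by letter.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thCount}]
Let $S$ be a tree set on $A$. The graphs $G_n(S)$ are connected as undirected
graphs. This is clear for $n=0$. For $n\ge1$, the vertices of $G_n(S)$ having a
given word $u$ of length $n-1$ as a prefix or as a suffix lie in one component,
because $E(u)$ is connected. As the vertices of $G_n(S)$ are the edges of
$G_{n-1}(S)$, the assertion follows by induction.

Every vertex of $G_{n-1}(S)$ has an incoming and an outgoing edge.
By~\eqref{eqComplexity}, the number of edges exceeds the number of vertices by
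$d-1$. Hence the number of vertices of total degree at least $3$ lies between $1$
and $2d-2$, and these vertices cut the graph into at most $3d-3$ directed paths.
The paths can be attached to each other in a bounded number of ways, and the sum
of their lengths is $(d-1)n+1$. There are thus $O(n^{3d-4})$ possible graphs.
Proposition~\ref{propRauzy} gives the upper bound for $t_d(n)$. Multiplying
by~\eqref{eqComplexity} and summing over the subalphabets gives the bound for $W$.

For the lower bound, recall that two Sturmian sets whose slopes are separated by
a fraction of denominator at most $n$ have different sets of words of length
$n$~\cite{Mignosi}. Thus $t_2(n)\ge cn^2$.

Let now $S$ be a tree set on $A$, let $\ell,r\in S\cap A^{n-1}$ and let $b$ be a
new letter. Choose a left infinite word $x$ ending with $\ell$ and a right
infinite word $y$ beginning with $r$, both with factors in $S$. Let $S'$ be the
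union of $S$ and of the set of factors of $xby$. The extension graph in $S'$ of a
word containing $b$ is a single edge. That of a word $u\in S$ is obtained from
$E(u)$ by adding a left leaf $b$ if $u$ is a prefix of $y$, and a right leaf $b$
if $u$ is a suffix of $x$. So $S'$ is a tree set. Its words of length $n$
determine $S\cap A^n$, $\ell$ and $r$. Since $p(n-1)\ge n$, we obtain
$t_{d+1}(n)\ge n^2t_d(n)$.
\end{proof}

\subsection{Eigenvalues}

Let $\T=\R/\Z$ and $e(\theta)=\exp(2i\pi\theta)$. An element $\theta\in\T$ is an
\emph{eigenvalue} of an invariant measure $\mu$ if there is a measurable function
$f$ such that $|f|=1$ and $f\circ T=e(\theta)f$ almost everywhere. Let $\Omega$ be
the shift formed by the points of $A^\Z$ whose factors are all in $W$. It
contains every dendric shift on $A$.

\begin{theorem}\label{thEigen}
For each $m\ge1$, the set of $(\theta_1,\ldots,\theta_m)\in\T^m$ such that all
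the $\theta_j$ are eigenvalues of one invariant measure on $\Omega$ has Hausdorff
dimension at most $3d-3$.
\end{theorem}

We use an elementary form of the large sieve.

\begin{lemma}\label{lemSieve}
Let $P(\theta)=\sum_{t=0}^{n-1}a_te(-t\theta)$ with $|a_t|\le1$. The set where
$|P|\ge n/2$ can be covered by $100$ arcs of length $1/n$.
\end{lemma}

\begin{proof}
Since $|P'|\le\pi n^2$, we have $|P|\ge n/4$ on the arc of length $1/(2\pi n)$
centered at any point of this set. Since $\int|P|^2\le n$, the set where
$|P|\ge n/4$ has measure at most $16/n$. A maximal disjoint family of such arcs
has therefore at most $32\pi<101$ elements. The arcs with the same centers and
twice the length cover the set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thEigen}]
Let $f_j$ be an eigenfunction for $\theta_j$ with respect to $\mu$. Choose $L$
and functions $g_j$ of $x_{-L}\cdots x_L$, with values in $\mathbb Q(i)$ of
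modulus at most $1$, such that $\sum_j\|f_j-g_j\|_{L^1(\mu)}\le1/2$. There are
countably many choices for $(L,g_1,\ldots,g_m)$, so that we may fix one.

Let $n\ge1$. By invariance of $\mu$, there is a point $x\in\Omega$, on the orbit
of which the defining relations of the $f_j$ hold, such that
$\sum_j\sum_{t<n}|f_j-g_j|(T^tx)\le n/2$. As
$\sum_{t<n}f_j(T^tx)e(-t\theta_j)$ has modulus $n$, we get
\[
\Bigl|\sum_{t=0}^{n-1}g_j(T^tx)e(-t\theta_j)\Bigr|\ge n/2
\qquad(1\le j\le m).
\]
The coefficients of these $m$ sums depend only on one word of $W$ of length
$n+2L$. By Theorem~\ref{thCount} and Lemma~\ref{lemSieve}, the tuples under
consideration are covered by $O(n^{3d-3})$ cubes of side $1/n$. This holds for
every $n$, and the result follows.
\end{proof}

\begin{corollary}\label{corTorus}
If $m\ge3d-2$, almost no translation of $\T^m$ is a measurable factor of a
dendric shift on $d$ letters or of a minimal exchange of $d$ intervals, whatever
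the invariant measure. Almost no translation of $\T^{\mathbb N}$ is a measurable
factor of any dendric shift or of any minimal interval exchange.
\end{corollary}

\begin{proof}
The coordinates of a translation which is a factor are eigenvalues. Thus the
first assertion holds for dendric shifts.

Consider a minimal exchange of $d$ semi-open intervals. Its natural coding is
injective and its permutation is irreducible. The points with a given finite
itinerary $u$ form an interval with nonempty interior, so that $u$ remains an
itinerary after a small change of the lengths. For rationally independent
lengths, the exchange is regular~\cite{Keane} and its itineraries form a tree
set~\cite{FIB}. Hence $u\in W$, the coding takes its values in $\Omega$, and
Theorem~\ref{thEigen} applies.

For the second assertion, consider the first $3d-2$ coordinates, for each $d$.
\end{proof}

\section{Overlaps of return words}\label{secReturn}

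We show that a set of first return words in a tree set is described by a few
integers (Theorem~\ref{thOverlap}). We then bound the number of values of these
integers (Corollary~\ref{corReturnCount}).

\subsection{The Overlap Theorem}

Let $S$ be a uniformly recurrent tree set on $A$ and let $w\in S$ have length
$m\ge1$. Let $c_i=wr_i=r'_iw$, for $1\le i\le d$, be the complete return words to
$w$. We set $h_i=|r_i|$ and we number the words so that $h_1\le\cdots\le h_d$.
For $i\ne j$, let $m+\lambda_{ij}$ be the length of the longest common prefix of
$c_i$ and $c_j$, and let $m+\rho_{ij}$ be that of their longest common suffix.
Then
\begin{equation}\label{eqOverlap}
0\le\lambda_{ij},\rho_{ij}<\min(h_i,h_j).
\end{equation}
The \emph{type} of $(c_1,\ldots,c_d)$ is the collection of the integers $m$,
$h_i$, $\lambda_{ij}$ and $\rho_{ij}$.

A \emph{position} is a pair $(i,t)$ with $1\le i\le d$ and $1\le t\le m+h_i$. It
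carries the $t$-th letter of $c_i$. Let $\sim$ be the equivalence on positions
generated by
\begin{enumerate}
\item[(i)] $(i,t)\sim(j,t)$ for $1\le t\le m+\lambda_{ij}$,
\item[(ii)] $(i,m+h_i-t)\sim(j,m+h_j-t)$ for $0\le t<m+\rho_{ij}$,
\item[(iii)] $(i,t)\sim(i,t+h_i)$ for $1\le t\le m$.
\end{enumerate}
This equivalence depends only on the type.

\begin{theorem}[Overlap Theorem]\label{thOverlap}
Two positions are equivalent if and only if they carry the same letter.
Consequently, the type determines $(c_1,\ldots,c_d)$ up to a permutation of $A$.
\end{theorem}

We give two examples before the proof. The second one shows that the statement
may fail outside tree sets.

\begin{example}
In the set of factors of the Fibonacci word $abaababaabaab\cdots$, take $w=aa$.
Then $c_1=aabaa$ and $c_2=aababaa$, so that $m=2$, $(h_1,h_2)=(3,5)$ and
$\lambda_{12}=\rho_{12}=2$. The positions $(1,3)$, $(2,3)$, $(2,5)$ form one
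class and carry $b$. The nine other positions form one class and carry $a$.
\end{example}

\begin{example}
In the set of factors of the Chacon word, fixed by $a\mapsto aabc$,
$b\mapsto bc$, $c\mapsto abc$, the complete return words to $ab$ are $abcaab$ and
$abcbcab$. Here $\lambda_{12}=1$ and $\rho_{12}=0$. The same three rules give six
classes, although there are only three letters.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thOverlap}]
Each of the rules relates positions which carry the same letter. To prove the
converse, we attach a class of positions to each point of the shift $X$ defined
by $S$.

Let $x\in X$ and let $(f_n)_{n\in\Z}$ be the increasing sequence of the indices
at which an occurrence of $w$ begins in $x$. On the interval
$I_n=[f_n,f_{n+1}+m-1]$, the point $x$ spells some word $c_i$. If $0\in I_n$, we
call $I_n$ a \emph{window} of $x$ and we associate with it the position
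$(i,1-f_n)$, which carries $x_0$. The integers $n$ such that $I_n$ is a window
form a nonempty interval.

Suppose that $I_n$ and $I_{n+1}$ are both windows, spelling $c_i$ and $c_j$.
Then $t=1-f_{n+1}$ lies between $1$ and $m$, and the two positions are
$(i,t+h_i)$ and $(j,t)$. They are equivalent by (iii) and (i). Thus all the
windows of $x$ give the same class, which we denote by $\kappa(x)$.

Set $N=m+h_d$ and suppose that $x,y\in X$ agree on $[-N,0]$. Let $f$ be the
beginning of the last occurrence of $w$ in $x$ which ends at a negative index.
A window of $x$ begins at $f$, whence $f>-N$. This occurrence is then also the
last one ending at a negative index in $y$, and a window of $y$ begins at $f$.
The words spelled on these two windows have the common prefix $x_f\cdots x_0$.
By (i), we have $\kappa(x)=\kappa(y)$.

In the same way, $\kappa(x)=\kappa(y)$ if $x$ and $y$ agree on $[0,N]$. One uses
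the first occurrence of $w$ beginning at a positive index, and rule (ii).

Fix now a letter $a$. Let $U$ and $V$ be the sets of words $\ell$ and $r$ of
length $N$ such that $\ell a\in S$ and $ar\in S$ respectively. They are frames
of $a$. To an edge $(\ell,r)$ of $E_{U,V}(a)$, assign the class $\kappa(x)$ of a
point $x$ with $x_{-N}\cdots x_N=\ell ar$. By the two preceding paragraphs, this
class is well defined, and it is the same for two edges with a common vertex.
The graph is connected by Lemma~\ref{lemFrame}. Hence $\kappa$ is constant on
$[a]$.

Finally, every $c_i$ occurs in a point of $X$. Thus every position carrying $a$
is associated with a window of a point of $[a]$, and all these positions are
equivalent.
\end{proof}

\subsection{Counting return words}

In the following statement, the tree set and the word $w$ are both allowed to
vary.

\begin{corollary}\label{corReturnCount}
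Let $1\le h_1\le\cdots\le h_d$. The number of tuples $(c_1,\ldots,c_d)$ of
complete return words in uniformly recurrent tree sets on $A$, with
$|r_i|=h_i$ for all $i$, is at most
\[
C\,h_d\,(h_1\cdots h_{d-1})^2,
\]
where $C$ depends only on $d$. Moreover, each of them satisfies $m<2h_d$.
\end{corollary}

\begin{proof}
Every word of length $m$ of $S$ occurs in some $c_i$, beginning at one of its
first $h_i$ positions. Thus $(d-1)m+1\le dh_d$ by~\eqref{eqComplexity}, and
$m<2h_d$.

For $i<d$, choose $i'>i$ such that $\lambda_{ii'}$ is maximal. For $j>i$ with
$j\ne i'$, we have
\[
\lambda_{ij}=\min(\lambda_{ii'},\lambda_{i'j}).
\]
Indeed, the left side is at least the right side, as for any three words. It is
at most $\lambda_{ii'}$ by the choice of $i'$, and therefore
$\lambda_{i'j}\ge\min(\lambda_{ii'},\lambda_{ij})=\lambda_{ij}$.

By descending induction on $i$, the pairs $(i',\lambda_{ii'})$ determine all the
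$\lambda_{ij}$. By~\eqref{eqOverlap}, there are at most
$(d-1)!\,h_1\cdots h_{d-1}$ choices for these pairs. The same bound holds for the
$\rho_{ij}$, and we conclude with Theorem~\ref{thOverlap}.
\end{proof}

\section{Dimension groups of tree sets}\label{secMain}

We come to the main results. After stating them, we attach a simplex to each set
of first return words (Proposition~\ref{propSimplex}). We next show that a shift
of least complexity for its dimension group induces a dendric shift
(Proposition~\ref{propLeast}), and we check that almost all the groups
considered are unimodular (Lemma~\ref{lemUnimodular}). The proofs of the two
theorems close the section.

\subsection{Frequency and Dimension Group Theorems}

The set $\Delta^k$ has dimension $k(d-1)$ and is given its Lebesgue measure.
Let $F_k\subset\Delta^k$ be the union of the sets $Q(X)^k$, where $X$ ranges over
the minimal dendric shifts on $A$.

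\begin{theorem}[Frequency Theorem]\label{thFrequency}
For $k\ge3$, the Hausdorff dimension of $F_k$ is at most
\[
k(d-1)-(k-3)-\frac1d.
\]
In particular, $F_k$ has measure zero.
\end{theorem}

For $\mathbf v=(v_1,\ldots,v_k)\in\Delta^k$, we write $G(\mathbf v)$ for the
ordered group $G(Q)$, where $Q$ is the convex hull of the $v_i$. When the $v_i$
are linearly independent, it has exactly $k$ extremal traces by~\eqref{eqDual}.

\begin{theorem}[Dimension Group Theorem]\label{thMain}
Let $3\le k<d$. For almost every $\mathbf v\in\Delta^k$, the following assertions
hold.
\begin{enumerate}
\item[\rm(i)] $G(\mathbf v)$ is a simple dimension group of rank $d$ with $k$
extremal traces, and it is the dimension group of a primitive unimodular proper
$\mathcal S$-adic shift.
\item[\rm(ii)] Let $X$ be a minimal shift, on any alphabet, such that $K^0(X)$ is
isomorphic to $G(\mathbf v)$ as an ordered group. Then its complexity satisfies
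\[
\lim_{n\to\infty}\bigl(p(n)-(d-1)n\bigr)=\infty.
\]
In particular, $X$ is not dendric.
\end{enumerate}
\end{theorem}

Two minimal Cantor systems are strongly orbit equivalent exactly when their
dimension groups are isomorphic as ordered groups with unit~\cite{GPS}. We thus
obtain the answer to the question of~\cite{DG}. It applies to every rank
$d\ge6$.

\begin{corollary}
Let $3\le k\le d/2$. There is a simple dimension group of rank $d$ with $k$
extremal traces which is not the dimension group of any minimal dendric shift.
There is even a primitive unimodular proper $\mathcal S$-adic shift on $d$
letters, with $k$ ergodic measures, which is not strongly orbit equivalent to any
minimal dendric shift.
\end{corollary}

The situation is the opposite for a single trace.

\begin{example}
Fix an irreducible permutation of $d$ intervals. For almost every $v\in\Delta$,
the exchange with lengths $v$ is regular~\cite{Keane} and uniquely
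ergodic~\cite{Masur,Veech82}. Its coding is a minimal dendric shift $X$ with
$Q(X)=\{v\}$. Thus $F_1$ has full measure, and $G(v)$ is the dimension group of a
dendric shift for almost every $v$.
\end{example}

Our method does not tell whether $F_2$ has measure zero for all $d$.

\subsection{The simplex of return words}

Let $X$ be a minimal dendric shift on $A$ and let $w$ be a nonempty factor. With
the notation of Section~\ref{secReturn}, let $\Delta(w)\subset\Delta$ be the
convex hull of the vectors $\vec r_i/h_i$. Volumes are normalized so that
$\Delta$ has volume $1$.

\begin{proposition}\label{propSimplex}
The set $\Delta(w)$ is a simplex of volume $V=1/(h_1\cdots h_d)$ which contains
$Q(X)$. It can be covered by $O(V^{2-d})$ sets of diameter $O(V)$, the constants
depending only on $d$.
\end{proposition}

\begin{proof}
The volume is the absolute value of the determinant of the vectors
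$\vec r_i/h_i$. It equals $V$ by Theorem~\ref{thReturn}.

The sets $T^t[c_i]$, for $1\le i\le d$ and $0\le t<h_i$, form a partition of $X$.
On $T^t[c_i]$, the letter $x_0$ is the $(t+1)$-th letter of $r'_i$, and the words
$r_i$ and $r'_i$ have the same numbers of letters. For an invariant measure
$\mu$, we have therefore
\[
(\mu[a])_{a\in A}=\sum_i\mu[c_i]\,\vec r_i
\quad\text{and}\quad \sum_i\mu[c_i]\,h_i=1.
\]
This shows that $Q(X)\subset\Delta(w)$.

The inradius of a simplex is proportional to the ratio of its volume to the area
of its boundary, and this area is bounded for simplices contained in $\Delta$.
Thus $\Delta(w)$ contains a ball of radius $\delta=cV$, where $c>0$ depends only
on $d$. Take a maximal $\delta$-separated subset of $\Delta(w)$. The balls of
radius $\delta/2$ centered at its points are disjoint and, by convexity, lie in a
translate of $2\Delta(w)$. Their number is thus
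$O(V/\delta^{d-1})=O(V^{2-d})$. The balls of radius $\delta$ with the same
centers cover $\Delta(w)$.
\end{proof}

\begin{example}
In the Tribonacci shift, defined by $a\mapsto ab$, $b\mapsto ac$, $c\mapsto a$,
one has $\RR(a)=\{a,ba,ca\}$. The triangle $\Delta(a)$ has vertices $(1,0,0)$,
$(\frac12,\frac12,0)$ and $(\frac12,0,\frac12)$, and its volume is $1/4$.
\end{example}

\subsection{Shifts of least complexity}

A word on $d$ letters with rationally independent frequencies has complexity at
least $(d-1)n+1$~\cite{Tijdeman}, and it is dendric when equality holds
(see~\cite{Andrieu}). The next statement is an analogue in which the rank of the
dimension group replaces the number of letters.

\begin{proposition}\label{propLeast}
Let $X$ be a minimal shift, on any alphabet, such that the group $K^0(X)$ is
isomorphic to $\Z^d$. If $p(n)-(d-1)n$ does not tend to infinity, there is a
minimal dendric shift $Y$ on $d$ letters such that $K^0(X)$ and $K^0(Y)$ are
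isomorphic as ordered groups.
\end{proposition}

\begin{proof}
Let $S$ be the set of factors of $X$. We proceed in two steps.

Step 1. We show that $E(u)$ is a tree for all long words $u\in S$. Since $K^0(X)$
is finitely generated, the map $H_n\to K^0(X)$ of (K1) is onto for large $n$.
Then $p(n+1)-p(n)\ge d-1$, so that $p(n)-(d-1)n$ is eventually nondecreasing.
By hypothesis, it is eventually constant. Hence there is an $n_0\ge1$ such that,
for $n\ge n_0$, the group $H_n$ has rank $d$ and maps isomorphically onto
$K^0(X)$. In particular, $H_n\to H_{n+1}$ is onto.

Let $u\in S$ have length $n\ge n_0$ and suppose that $E(u)$ has a simple cycle
$a_1,b_1,\ldots,a_q,b_q,a_{q+1}=a_1$. For a function $f$ on the words of length
$n+2$ of $S$, set
\[
\Lambda(f)=\sum_{j=1}^q\bigl(f(a_jub_j)-f(a_{j+1}ub_j)\bigr).
\]
The form $\Lambda$ is not zero, and it vanishes on all functions $g\circ\pi$ and
$g\circ\sigma$. It thus defines a nonzero form on $H_{n+1}$ which vanishes on the
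image of $H_n$, a contradiction.

So $E(u)$ is a forest. Its number of edges, minus its number of vertices, plus
one, is at most $0$, with equality only for a tree. The sum of these quantities
over the words of length $n$ of $S$ is $p(n+2)-2p(n+1)+p(n)=0$. Hence $E(u)$ is a
tree.

Step 2. Fix $u\in S$ with $|u|\ge n_0$. Let $\varphi$ be a bijection from an
alphabet $B$ onto $\RR(u)$, extended to a morphism, and define
$\varphi'(b)\in\RR'(u)$ by $\varphi'(b)u=u\varphi(b)$. The set
\[
D=\{z\in B^*\mid u\varphi(z)\in S\}
\]
is the set of factors of the shift $Y$ which codes the system induced by $X$ on
$[u]$. This shift is minimal and infinite, and $K^0(Y)$ is isomorphic to $K^0(X)$
as an ordered group by (K2).

Let $z\in D$. The word $w=u\varphi(z)$ begins and ends with $u$. Therefore
\[
U=\{\ell\in\RR'(u)\mid\ell w\in S\}\quad\text{and}\quad
V=\{r\in\RR(u)\mid wr\in S\}
\]
are frames of $w$. For $b,b'\in B$, one has $bzb'\in D$ if and only if
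$\varphi'(b)\,w\,\varphi(b')\in S$. Thus the extension graph of $z$ in $D$ is
isomorphic to $E_{U,V}(w)$, which is a tree by Step 1 and Lemma~\ref{lemFrame}.
So $Y$ is dendric, and $\Card(B)=d$ by Theorem~\ref{thDG}.
\end{proof}

\subsection{Unimodular groups}

The following lemma serves only to separate our obstruction from that of Riedel.
It is a routine use of Dani's correspondence between Diophantine approximation
and flows on the space of lattices~\cite{Dani}.

\begin{lemma}\label{lemUnimodular}
Let $1\le k<d$. For almost every $\mathbf v\in\Delta^k$, there is a primitive
unimodular proper $\mathcal S$-adic shift $X$ on $A$ such that $Q(X)$ is the
convex hull of $v_1,\ldots,v_k$.
\end{lemma}

\begin{proof}
Let $a_t=\diag(e^{-(d-k)t}I_k,\,e^{kt}I_{d-k})$. By Moore's
theorem~\cite{Moore}, the flow $(a_t)$ is ergodic on $\SL_d(\R)/\SL_d(\Z)$ for
the invariant probability measure. Thus, for almost every $g\in\SL_d(\R)$, the
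orbit of $g^{-1}\SL_d(\Z)$ visits every nonempty open set at arbitrarily large
times. For almost every $\mathbf v$, the $v_i$ have positive coordinates and are
positive multiples of the first $k$ columns $g_1,\ldots,g_k$ of such a matrix
$g$.

Let $J$ be the $k\times(d-k)$ matrix with all entries equal to $1$, and let
\[
B_0=\begin{pmatrix}I_k&J\\0&I_{d-k}\end{pmatrix}.
\]
The first $k$ columns of $B_0^{-1}$ are nonnegative. Hence $B_0$ lies in the
closure of the open set of those $B\in\SL_d(\R)$ for which the first $k$ columns
of $B^{-1}$ are positive. We can therefore find $t_n\to\infty$ and $B_n\to B_0$
in this open set, such that $M_n=g\,a_{-t_n}B_n$ belongs to $\SL_d(\Z)$ for
$n\ge1$. Then $M_n^{-1}g_i$ is a positive vector for $i\le k$, and
\begin{equation}\label{eqLimit}
e^{-(d-k)t_n}M_n\longrightarrow(g_1,\ldots,g_k,s,\ldots,s),
\qquad s=g_1+\cdots+g_k.
\end{equation}

Set $M_0=I$. For fixed $n$, the matrix $M_n^{-1}M_{n'}$ is positive when $n'$ is
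large. After extraction, we may assume that each $M_{n-1}^{-1}M_n$ is positive.
It is then the incidence matrix of a morphism $\tau_n$ whose images all begin
with the first letter of $A$ and end with the second one. Let $X$ be the
associated $\mathcal S$-adic shift.

The columns of $M_n$ count the letters of the words $\tau_1\cdots\tau_n(a)$, and
each point of $X$ is a concatenation of these words. By~\eqref{eqLimit}, the set
$Q(X)$ is contained in the convex hull of the $v_i$. Conversely, for $i\le k$,
the words corresponding to the $i$-th column are factors of $X$ whose lengths
tend to infinity. A weak limit of empirical measures along them is an invariant
measure with frequency vector $v_i$.
\end{proof}

\subsection{Proofs of the two theorems}

\begin{proof}[Proof of Theorem~\ref{thFrequency}]
Let $0<\varepsilon<1/d$ and $s=k(d-2)+3-\varepsilon$. It suffices to show that
the $s$-dimensional Hausdorff measure of $F_k$ is zero.

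Fix $H\ge1$. Every element of $F_k$ lies in a set $\Delta(w)^k$ with
$|w|\ge2H$, by Proposition~\ref{propSimplex}. For such a word we have $h_d>H$, by
Corollary~\ref{corReturnCount}. Again by Proposition~\ref{propSimplex}, the set
$\Delta(w)^k$ is covered by $O(V^{k(2-d)})$ sets of diameter $O(V)$, where
$V=1/(h_1\cdots h_d)<1/H$. The sum of the $s$-th powers of their diameters is
$O(V^{3-\varepsilon})$.

The simplex $\Delta(w)$ depends only on the tuple of complete return words.
By Corollary~\ref{corReturnCount}, we obtain a covering of $F_k$ by sets of
diameter $O(1/H)$, for which the sum of the $s$-th powers of the diameters is at
most a constant times
\begin{align*}
\sum_{\substack{h_1\le\cdots\le h_d\\ h_d>H}}
\frac{h_d\,(h_1\cdots h_{d-1})^2}{(h_1\cdots h_d)^{3-\varepsilon}}
&\le\sum_{h>H}h^{\varepsilon-2}
\Bigl(\sum_{j=1}^{h}j^{\varepsilon-1}\Bigr)^{d-1}\\
&\le\varepsilon^{1-d}\sum_{h>H}h^{d\varepsilon-2}.
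\end{align*}
Since $d\varepsilon<1$, this tends to $0$ as $H$ tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thMain}]
The vectors $v_1,\ldots,v_k$ are linearly independent for almost every
$\mathbf v$. Assertion (i) then follows from Lemma~\ref{lemUnimodular} and
Theorem~\ref{thDG}.

Suppose that the limit in (ii) fails for some $X$. By
Proposition~\ref{propLeast} and Theorem~\ref{thDG}, there are a minimal dendric
shift $Y$ on $A$ and a matrix $P\in\GL_d(\Z)$ which maps $G(\mathbf v)^+$ onto
$G(Q(Y))^+$. The linear form $z\mapsto\langle P^{-1}z,v_i\rangle$ is nonzero, and
it is nonnegative on $G(Q(Y))^+$. By~\eqref{eqDual}, it is given by a positive
multiple of a vector $y_i\in Q(Y)$. Thus $(y_1,\ldots,y_k)\in F_k$ and
\[
v_i=\frac{P^{\top}y_i}{\langle\one,P^{\top}y_i\rangle}\qquad(1\le i\le k),
\]
with positive denominators.

For fixed $P$, these formulas define a smooth map on an open subset of
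$\Delta^k$. Such a map does not increase the Hausdorff dimension, and there are
countably many matrices $P$. By Theorem~\ref{thFrequency}, the exceptional tuples
$\mathbf v$ form a set of dimension at most $k(d-1)-(k-3)-1/d$, hence of measure
zero.

Finally, a minimal dendric shift whose dimension group has rank $d$ is on $d$
letters, by Theorem~\ref{thDG}. It satisfies $p(n)-(d-1)n=1$
by~\eqref{eqComplexity}. This proves the last assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFMP} P.~Ambro\v{z}, A.~Frid, Z.~Mas\'akov\'a and E.~Pelantov\'a.
On the number of factors in codings of three interval exchange.
arXiv:0904.2258.

\bibitem{Andrieu} M.~Andrieu.
Infinite words with very low factor complexity: an introduction to combinatorics
on words. arXiv:2603.07816.

\bibitem{DG} V.~Berth\'e, P.~Cecchi Bernales, F.~Durand, J.~Leroy, D.~Perrin and
S.~Petite. On the dimension group of unimodular $\mathcal S$-adic subshifts.
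\emph{Monatsh. Math.} 194, 2021. arXiv:1911.07700.

\bibitem{ACT} V.~Berth\'e, C.~De Felice, F.~Dolce, J.~Leroy, D.~Perrin,
C.~Reutenauer and G.~Rindone. Acyclic, connected and tree sets.
\emph{Monatsh. Math.} 176, 2015.

\bibitem{FIB} V.~Berth\'e, C.~De Felice, F.~Dolce, J.~Leroy, D.~Perrin,
C.~Reutenauer and G.~Rindone. The finite index basis property.
\emph{J. Pure Appl. Algebra} 219, 2015.

\bibitem{BS} J.~S. Birman and C.~Series.
Geodesics with bounded intersection number on surfaces are sparsely distributed.
\emph{Topology} 24, 1985.

\bibitem{BDM} X.~Bressaud, F.~Durand and A.~Maass.
On the eigenvalues of finite rank Bratteli--Vershik dynamical systems.
\emph{Ergodic Theory Dynam. Systems} 30, 2010.

\bibitem{CD} P.~Cecchi Bernales and S.~Donoso.
Strong orbit equivalence and superlinear complexity. arXiv:2009.13654.

\bibitem{DF} M.~Damron and J.~Fickenscher.
The number of ergodic measures for transitive subshifts under the regular
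bispecial condition. \emph{Ergodic Theory Dynam. Systems} 42, 2022.

\bibitem{Dani} S.~G. Dani.
Divergent trajectories of flows on homogeneous spaces and Diophantine
approximation. \emph{J. Reine Angew. Math.} 359, 1985.

\bibitem{DolcePerrin} F.~Dolce and D.~Perrin.
Eventually dendric shift spaces. \emph{Ergodic Theory Dynam. Systems} 41, 2021.

\bibitem{DP} F.~Durand and D.~Perrin.
\emph{Dimension Groups and Dynamical Systems}. Cambridge University Press, 2022.

\bibitem{GPS} T.~Giordano, I.~F. Putnam and C.~F. Skau.
Topological orbit equivalence and $C^*$-crossed products.
\emph{J. Reine Angew. Math.} 469, 1995.

\bibitem{Katok} A.~B. Katok.
Invariant measures of flows on orientable surfaces.
\emph{Dokl. Akad. Nauk SSSR} 211, 1973.

\bibitem{Keane} M.~Keane.
Interval exchange transformations. \emph{Math. Z.} 141, 1975.

\bibitem{Masur} H.~Masur.
Interval exchange transformations and measured foliations.
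\emph{Ann. of Math.} 115, 1982.

\bibitem{Mignosi} F.~Mignosi.
On the number of factors of Sturmian words.
\emph{Theoret. Comput. Sci.} 82, 1991.

\bibitem{Moore} C.~C. Moore.
Ergodicity of flows on homogeneous spaces. \emph{Amer. J. Math.} 88, 1966.

\bibitem{Riedel1} N.~Riedel.
Classification of dimension groups and iterating systems.
\emph{Math. Scand.} 48, 1981.

\bibitem{Riedel2} N.~Riedel.
A counterexample to the unimodular conjecture on finitely generated dimension
groups. \emph{Proc. Amer. Math. Soc.} 83, 1981.

\bibitem{Tijdeman} R.~Tijdeman.
On the minimal complexity of infinite words. \emph{Indag. Math.} 10, 1999.

\bibitem{TZ} R.~Tijdeman and L.~Zamboni.
Fine and Wilf words for any periods. \emph{Indag. Math.} 14, 2003.

\bibitem{Veech78} W.~A. Veech.
Interval exchange transformations. \emph{J. Analyse Math.} 33, 1978.

\bibitem{Veech82} W.~A. Veech.
Gauss measures for transformations on the space of interval exchange maps.
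\emph{Ann. of Math.} 115, 1982.

\end{thebibliography}
\end{document}
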